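# Relative accessibility for arbitrary peripheral systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** MacManus proved that a locally finite quasi-transitive graph is accessible relative to a thin invariant peripheral system if and only if its ring of elliptic cuts is a finitely generated module. We remove the thinness hypothesis, replace local finiteness by finiteness of the number of edge orbits, and show that the small cuts in the definition of relative accessibility need not be elliptic. In particular, an accessible locally finite quasi-transitive graph is accessible relative to every invariant peripheral system. The main tool is a sharp theorem on trees: if a group acts on a tree with $m$ orbits of edges and arbitrary stabilisers, then every invariant algebra of cuts is generated by at most $3m$ orbits of nested cuts.

## 1. Introduction

Let a group $G$ act on a connected graph $\Gamma$ with vertex set $V$. For $b\subseteq V$, write $b^*=V\setminus b$, and let $\delta b$ be the set of edges between $b$ and $b^*$. We call $b$ a *cut* if its *order* $|\delta b|$ is finite. It is *tight* if $b$ and $b^*$ induce connected subgraphs.

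The cuts form a Boolean ring $\mathscr B(\Gamma)$ under symmetric difference, written $+$, and intersection. A *subalgebra* is a subring containing $V$. The cuts of order at most $k$ generate a subalgebra $\mathscr B_k(\Gamma)$.

Cuts $a,b$ *cross* if their four *corners* $a\cap b$, $a\cap b^*$, $a^*\cap b$, $a^*\cap b^*$ are nonempty. Otherwise they are *nested*. A *nested system* is a $G$-invariant set of pairwise nested nonempty cuts which is closed under complementation. Its *size* is the number of $G$-orbits of pairs $\{b,b^*\}$ in it.

A *peripheral system* is a family $\mathcal H$ of subsets of $V$. It is *thin* if each vertex lies in only finitely many members. A cut $b$ is *elliptic* if, for each $H\in\mathcal H$, one of $H\cap b$ and $H\cap b^*$ is finite. The elliptic cuts form a subalgebra $\mathscr B_{\mathcal H}(\Gamma)$.

Following [M], a locally finite graph is *accessible relative to $\mathcal H$* if there is $k$ such that any two ends separated by an elliptic cut are separated by an elliptic cut of order at most $k$. The case $\mathcal H=\emptyset$ is accessibility in the sense of Thomassen and Woess [TW].

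### Previous results

The strongest characterisation of relative accessibility that I know is the following. It extends the absolute case in [TW].

**Theorem (MacManus [M, Theorem A]).** *Let $\Gamma$ be a connected, locally finite, quasi-transitive $G$-graph and $\mathcal H$ a thin $G$-invariant peripheral system. Then $\Gamma$ is accessible relative to $\mathcal H$ if and only if $\mathscr B_{\mathcal H}(\Gamma)$ is a finitely generated $G$-module.*

Hamann and Miraftab [HM] give further characterisations in the absolute case.

General subalgebras have been studied under finiteness assumptions on the action. Bowditch and Dunwoody [Bo, 8.1] used a norm of Bergman [Be] to construct nested generating sets, possibly with infinitely many orbits, for invariant subalgebras. See [D] for an account for locally finite graphs. As I recall it, [Bo] also proves that invariant subalgebras of $\mathscr B(T)$ are finitely generated when $T$ is a cocompact tree with *finite* edge stabilisers. I have not rechecked that statement and do not use it, but I claim no novelty for finite generation in that case.

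### New results

A *point* of $\Gamma$ is a vertex or a ray. A ray *lies in* a cut if one of its tails does. A cut *separates* two points if exactly one of them lies in it.

Suppose that $G$ has finitely many orbits of edges. By results of Dicks–Dunwoody and Thomassen–Woess, recalled in Section 2, $\mathscr B_k(\Gamma)$ is generated by a nested system of finite size consisting of tight cuts. Let $m_k$ be the least such size.

**Theorem A.** *Let $G$ act on a connected graph $\Gamma$ with finitely many orbits of edges. Let $R=\mathscr B_{\mathcal H}(\Gamma)$ for an arbitrary $G$-invariant peripheral system $\mathcal H$. More generally, let $R$ be any $G$-invariant subalgebra of $\mathscr B(\Gamma)$. The following are equivalent.*

- *(a) For some $k$, any two points separated by a member of $R$ are separated by a member of $R$ of order at most $k$.*
- *(b) For some $k$, any two points separated by a member of $R$ are separated by a cut of order at most $k$, not necessarily in $R$.*
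- *(c) For some $k$, $R\subseteq\mathscr B_k(\Gamma)$.*
- *(d) $R$ is generated by a nested system of finite size.*
- *(e) $R$ is a finitely generated $G$-module.*

*If (b) or (c) holds for $k$, the system in (d) can be chosen of size at most $3m_k$. If edge stabilisers are finite, it can be chosen of size at most $2m_k$.*

A locally finite quasi-transitive graph has finitely many edge orbits, and its singletons are elliptic cuts of bounded order. For such a graph, (a) is therefore exactly accessibility relative to $\mathcal H$. So (a)$\Leftrightarrow$(e) is MacManus's theorem without thinness and without local finiteness. Criteria (b) and (c), and the bound, have no counterpart in [M], even for thin systems.

The main work is in the following theorem.

**Theorem B.** *Let $G$ act on a tree $T$ with $m<\infty$ orbits of edges. Every $G$-invariant subalgebra of $\mathscr B(T)$ is generated by a nested system of size at most $3m$. If edge stabilisers are finite, size $2m$ suffices. Both bounds are attained for every $m$.*

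The first assertion assumes nothing about stabilisers, degrees or countability.

**Corollary C.** *Let $\Gamma$ be a connected, locally finite, quasi-transitive $G$-graph with a $G$-invariant peripheral system $\mathcal H$. Let $\Gamma'$ be a connected graph of bounded degree which is accessible relative to $\mathcal H'$. Suppose a quasi-isometry $\Gamma'\to\Gamma$ maps each member of $\mathcal H'$ into a finite-radius neighbourhood of some member of $\mathcal H$. Then $\Gamma$ is accessible relative to $\mathcal H$.*

*In particular, relative accessibility of $\Gamma$ passes to every larger invariant system, and if $\Gamma$ is accessible then it is accessible relative to every invariant system.*

A *splitting* of a group $G$ will mean a $G$-tree without inversions, with finitely many edge orbits and finite edge stabilisers. It is *relative to* a family $\mathcal P$ of subgroups if each member of $\mathcal P$ fixes a vertex. A splitting $T$ *dominates* $T'$ if each vertex stabiliser of $T$ fixes a vertex of $T'$. The group is *accessible relative to $\mathcal P$* if some splitting relative to $\mathcal P$ dominates all the others.

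**Corollary D.** *Let $G$ be finitely generated, with locally finite Cayley graph $\Gamma$, and let $\mathcal P$ be any family of subgroups. Then $G$ is accessible relative to $\mathcal P$ if and only if $\Gamma$ is accessible relative to $\{gP:g\in G,\ P\in\mathcal P\}$.*

For finite $\mathcal P$ this is [M, Theorem B]. Together, the two corollaries extend the quasi-isometry invariance in [M, Corollary C] to arbitrary families.

## 2. Preliminaries

A *half-tree* of a tree $T$ is a cut of order one. The half-trees generate $\mathscr B(T)$, and every finite set of edges of $T$ is a coboundary. We use four published results.

**Structure trees** ([DD, II.1.5]; see also [D, §4]). Let $E$ be a nested system such that any two vertices are separated by only finitely many members of $E$. Then there are a $G$-tree $S$ and an equivariant map $\iota:V\to V(S)$ such that $h\mapsto\iota^{-1}(h)$ is a bijection from the half-trees of $S$ onto $E$. In particular, $\iota^{-1}$ maps $\mathscr B(S)$ onto the algebra generated by $E$.

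**Tight cuts.** The algebra $\mathscr B_k(\Gamma)$ is generated by a nested system of tight cuts [DD, II.2.20]. Each edge lies in the coboundaries of only finitely many tight cuts of a given order [TW, Proposition 4.1].

Every cut is a sum of tight cuts of no larger order. So if there are finitely many edge orbits, $\mathscr B_k(\Gamma)$ is generated by finitely many orbits, and $m_k<\infty$. A system realising $m_k$ has a structure tree.

**Groups acting on trees** [S, I.4.3 and I.5.4]. Let $G$ act on $T$ without inversions. A subgroup with a bounded orbit fixes a vertex. The quotient of $G$ by the subgroup generated by all vertex stabilisers is isomorphic to the fundamental group of the graph $T/G$.

**Neumann's lemma** [N]. If all orbits of a group action are infinite and $F,F'$ are finite subsets, then $gF\cap F'=\emptyset$ for some $g$.

We also need some standard elementary facts.

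**Lemma 2.1.**

1. *The algebra generated by a nested system $E$ is the additive span of $E\cup\{V\}$.*
2. *If $a,b$ cross and $c$ is nested with both, then $c$ is nested with each of their corners.*
3. *Suppose all endpoints of $\delta b$ lie on one side of $c$, and all endpoints of $\delta c$ lie on one side of $b$. Then $b,c$ are nested.*

*Proof.* (1) If $a,b$ are nested, then $a\cap b\in\{\emptyset,a,b,a+b+V\}$.

(2) Some side of $c$ lies in a side of $a$, and some side of $c$ lies in a side of $b$. These are the same side of $c$, since otherwise a side of $a$ and a side of $b$ would cover $V$. So a side of $c$ lies in one corner and misses the other three.

(3) After taking complements, the endpoints of $\delta b$ lie in $c$ and those of $\delta c$ lie in $b$. No edge then leaves $b^*\cap c^*$, so this set is $\emptyset$ or $V$. ∎

**Lemma 2.2.** *Every unital homomorphism $\chi:\mathscr B(\Gamma)\to\mathbb F_2$ is evaluation at a point of $\Gamma$.*

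*Proof.* Take a spanning tree $\Sigma$. Then $\mathscr B(\Gamma)\subseteq\mathscr B(\Sigma)$, and $\chi$ extends to $\mathscr B(\Sigma)$ because ultrafilters extend. Direct each edge of $\Sigma$ towards its side of value $1$. Two such sides cannot be disjoint, so each vertex has at most one outgoing edge.

Following outgoing edges from any vertex, we either stop at a vertex or trace a ray. All other edges point towards this path. Thus $\chi$ agrees with evaluation at that vertex or ray on all half-trees, and hence everywhere. ∎

## 3. Trees with commensurable edge stabilisers

Throughout this section, $G$ acts without inversions on a tree $T$ with $1\le m<\infty$ edge orbits, and $X=V(T)$. We assume:

$$\text{every edge stabiliser }G_e\text{ has finite orbits on }E(T).\tag{$*$}$$

It follows that the stabiliser of any cut other than $\emptyset,X$ has finite orbits on $X$. It also follows that:

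$$\text{each edge lies in only finitely many translates of a given finite subtree.}\tag{$**$}$$

Indeed, for a finite subtree $K$, the elements $g$ with $e\in gK$ form finitely many cosets $G_eg_i$, and each coset gives finitely many translates.

Let $E$ be a nested system of finite size. By $(**)$, each edge lies in the convex hull of $\delta c$ for only finitely many $c\in E$. So $E$ has a structure tree. By Lemma 2.1(3), the convex hulls of the coboundaries of crossing cuts share an edge. So every cut crosses only finitely many members of $E$.

Call a member $b\ne\emptyset,X$ of a subalgebra $R$ *indecomposable* if no $c\in R$ satisfies $\emptyset\ne\delta c\subsetneq\delta b$. The aim of this section is the following.

**Proposition 3.1.** *Every invariant subalgebra $R\subseteq\mathscr B(T)$ is generated by a nested system of indecomposable members, of size at most $3m$. If edge stabilisers are finite, size $2m$ suffices.*

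### 3.1. Nested generators

The next two lemmas adapt the method of Bergman, Bowditch and Dunwoody [Be, Bo].

Let $O_0=E(T)$, and let $(O_\alpha)_{1\le\alpha<\lambda}$ be a well-ordered list of the orbits of two-element subsets of $X$. Let $n_\alpha(b)$ be the number of pairs in $O_\alpha$ separated by the cut $b$. This is finite by $(**)$. Put
$$\|b\|=(n_\alpha(b))_{\alpha<\lambda}\in\mathbb Z^\lambda,$$
and order $\mathbb Z^\lambda$ lexicographically.

**Lemma 3.2.** *The set of norms of cuts is well-ordered.*

*Proof.* Suppose $\|b_1\|>\|b_2\|>\cdots$. The orders $n_0(b_i)$ are non-increasing, so we may assume $\delta b_i=\{e_i^1,\dots,e_i^n\}$ with $n$ constant. Pass to a subsequence such that, for each $p,q$, the orbits $G(e_i^p,e_i^q)$ are either equal for all $i$ or pairwise distinct. Write $p\approx q$ in the first case.

This relation is symmetric, and it is reflexive since $m$ is finite. Fix $q$. By $(*)$, the tuples $(e_i^p)_{p\approx q}$ lie in finitely many orbits. This proves transitivity. It also lets us assume, after passing to a further subsequence, that for each class $P$ the tuples $(e_i^p)_{p\in P}$ lie in a single orbit.

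Let $c_i^P$ be a cut with coboundary $\{e_i^p:p\in P\}$. Then $\Lambda=\sum_P\|c_i^P\|$ is independent of $i$. Up to complementation $b_i=\sum_Pc_i^P$, so
$$n_\alpha(b_i)\le\Lambda_\alpha\quad\text{for all }\alpha,i.$$
For each fixed $\alpha$, equality holds for large $i$. Indeed, only finitely many orbits of pairs of edges occur on a geodesic joining a pair in $O_\alpha$. So for large $i$, each such geodesic meets at most one of the sets $\delta c_i^P$.

For $i\ge2$ we have $\|b_i\|<\Lambda$. Let $\alpha_i$ be the first coordinate where they differ. Since the norms decrease, the ordinals $\alpha_i$ are non-increasing, hence eventually constant. This contradicts the previous paragraph. ∎

For $N\subseteq\mathscr B(T)$, let $\operatorname{Irr}(N)$ be the set of $b\in N$ which are not in the algebra generated by the members of $N$ of smaller norm.

**Lemma 3.3.** *Suppose $N$ is invariant, is closed under complementation, and contains the corners of any two crossing members. Then $\operatorname{Irr}(N)$ is a nested system generating the same algebra as $N$.*

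*Proof.* Generation follows from Lemma 3.2. Suppose $a,b\in\operatorname{Irr}(N)$ cross. After taking complements, $a\cap b$ has the least norm among the corners.

The $\alpha$-coordinate of
$$\|a\|+\|b\|-\|a\cap b^*\|-\|a^*\cap b\|$$
is twice the number of pairs in $O_\alpha$ joining $a\cap b$ to $a^*\cap b^*$. This vector is therefore positive. By symmetry we may assume $\|a\cap b^*\|<\|a\|$. Then $a=(a\cap b)+(a\cap b^*)$ is a sum of members of $N$ of smaller norm, a contradiction. ∎

**Lemma 3.4.** *Every nested system $E$ of finite size is contained in a nested system of finite size which generates $\mathscr B(T)$.*

*Proof.* Let $N$ be the set of cuts nested with every member of $E$. If a cut $b$ crosses $a\in E$, then by Lemma 2.1(2) each of $b\cap a$ and $b\cap a^*$ crosses fewer members of $E$ than $b$ does. By induction, $N$ generates $\mathscr B(T)$.

By Lemmas 2.1(2) and 3.3, so does the nested system $\operatorname{Irr}(N)$. There are finitely many orbits of half-trees, so finitely many orbits in $\operatorname{Irr}(N)$ suffice. Add these and their complements to $E$. ∎

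### 3.2. The structure tree of a generating system

Let $D$ be a nested system of finite size generating $\mathscr B(T)$, and let $S$ be its structure tree. Since $D$ separates the points of $X$, we may regard $X$ as a subset of $V(S)$. Call the other vertices of $S$ *phantom*. The *trace* of a subset of $V(S)$ is its intersection with $X$.

**Lemma 3.5.**

1. *$G$ acts on $S$ without inversions.*
2. *Every phantom vertex $v$ has finite degree at least $3$, and $G_v$ fixes a point of $X$.*
3. *If there are $p$ orbits of phantom vertices, then $S$ has $m+p$ edge orbits. The first Betti number of $S/G$ is at most $m$.*

*Proof.* (1) If $gb=b^*$ with $b\in D$, then $g$ preserves the finite nonempty set $\delta b$. So $g$ fixes a point of $X$, which is incompatible with $gb=b^*$.

(2) Half-trees of $S$ have nonempty, distinct traces, so $v$ has degree at least $3$. The traces of the components of $S-v$ partition $X$ into members of $D$, which we call *parts*. Suppose there are infinitely many parts.

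Every $b\in\mathscr B(T)$ is the trace of some $\tilde b\in\mathscr B(S)$. If $v\notin\tilde b$, then $b$ meets at most $|\delta\tilde b|$ parts. If $v\in\tilde b$, the same holds for $b^*$. We therefore get a homomorphism $\chi:\mathscr B(T)\to\mathbb F_2$ whose kernel consists of the cuts meeting finitely many parts. As $m$ is finite, there is $M$ such that every half-tree of $T$ in the kernel meets at most $M$ parts.

By Lemma 2.2, $\chi$ is evaluation at a point of $T$. This point is not a vertex, since every vertex lies in a part and $\chi$ vanishes on parts. So it is a ray. The half-trees behind the successive edges of this ray lie in the kernel, and they form an increasing sequence with union $X$. Hence there are at most $M$ parts, a contradiction.

Now $G_v$ preserves the finite nonempty union of the coboundaries of the parts, so it fixes a vertex of $T$.

(3) By (2), the vertex stabilisers of $S$ and of $T$ generate the same subgroup of $G$. So $S/G$ and $T/G$ have the same first Betti number. Since $S/G$ has $p$ more vertices, it has $p$ more edges. ∎

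For a phantom vertex $v$, let $d(v)$ be the distance in $S$ from $v$ to the set of points of $X$ fixed by $G_v$. Let $\pi(v)$ be the first edge of a shortest path to that set. As $G_v$ fixes this path, the choices can be made equivariantly. If $\pi(v)=vw$ with $w$ phantom, then

$$G_v\le G_w,\qquad\text{and}\qquad G_v=G_w\ \Longrightarrow\ d(w)<d(v).\tag{1}$$

In particular, $\pi$ is injective. Call the edges $\pi(v)$ *arrows*, directed away from $v$, and call the remaining edges *free*. By Lemma 3.5(3), **there are exactly $m$ orbits of free edges**, whatever the size of $D$.

Let $b_v\in D$ be the trace of the side of $\pi(v)$ containing $v$. Its stabiliser is $G_v$. In both $S$ and $S/G$, each phantom vertex is the tail of exactly one arrow.

### 3.3. Finiteness

For a cut $b\ne\emptyset,X$, define the positive integer
$$\mu(b)=\min\{|G_b(x,y)|:x\in b,\ y\in b^*\}.$$
It is unchanged by translation and complementation.

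**Lemma 3.6.** *Every nested system $E\subseteq\mathscr B(T)$ has a subsystem of size at most $5m$ which generates the same algebra.*

*Proof.* Let $P$ be the set of $b\in E$ not in the algebra generated by $\{c\in E:\mu(c)<\mu(b)\}$. By induction on $\mu$, it generates the same algebra as $E$. It suffices to show that every subsystem $P_0\subseteq P$ of finite size has size at most $5m$. Extend $P_0$ to a system $D$ by Lemma 3.4, and use the notation of §3.2.

Call a phantom vertex of $S/G$ *plain* if it meets no free edge and is the head of exactly one arrow. At most $2m$ phantom vertices meet a free edge. These include all phantom vertices of in-degree $0$, since a phantom vertex $v$ meets edges other than $\pi(v)$. The average in-degree of the phantom vertices is at most $1$, so at most $2m$ of them have in-degree at least $2$. Thus at most $4m$ phantom vertices of $S/G$ are not plain.

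Suppose $v$ has plain image. The edges at $v$ other than $\pi(v)$ form a single $G_v$-orbit of incoming arrows. Let $\pi(u)$ be one of them. Then $G_u\le G_v$, and $b_v$ is the disjoint union of the $G_v$-translates of $b_u$. There are finitely many of these translates, and at least two.

Choose $(x,y)$ attaining $\mu(b_v)$, and translate it by $G_v$ so that $x\in b_u$. Then $y\in b_u^*$ and $G_u(x,y)\subsetneq G_v(x,y)$. Hence $\mu(b_u)<\mu(b_v)$.

Now start at any phantom vertex of $S/G$, and go backwards along the incoming arrow for as long as the current vertex is plain. Since $\mu$ decreases, we stop at a non-plain phantom vertex.

Suppose two different starting vertices give the same stopping vertex. Outgoing arrows are unique, so one of the two backward paths contains the other. For suitably ordered lifts $v,v'$ of the starting vertices, $b_{v'}$ is then a finite union of translates of $b_v$, and $\mu(b_v)<\mu(b_{v'})$. So $b_v$ and $b_{v'}$ cannot both belong to $P$.

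Thus $P_0$ accounts for at most $4m$ orbits of arrows and at most $m$ orbits of free edges. ∎

### 3.4. Proof of Proposition 3.1

By Lemma 3.3, $\operatorname{Irr}(R)$ is a nested system generating $R$. Its members are indecomposable: if $c\in R$ and $\emptyset\ne\delta c\subsetneq\delta b$, then $b=c+(b+c)$ is a sum of members of $R$ of smaller order, hence of smaller norm.

By Lemma 3.6, some subsystem of $\operatorname{Irr}(R)$ of finite size generates $R$. Choose one, $F$, of least size. Extend $F$ to $D$ by Lemma 3.4. Call the edges of $S$ corresponding to $F$ *marked*.

Given an oriented free edge $h$, traverse $h$ and then follow arrows for as long as possible. Let $\sigma(h)$ be the first marked edge on this walk, if there is one. The partial map $\sigma$ is equivariant, so its image consists of at most $2m$ orbits. The image contains every marked free edge.

**Claim.** If $\pi(v)$ is a marked arrow outside the image of $\sigma$, then its projection is the only marked arrow on some directed cycle of $S/G$.

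Let $Z$ be the set of vertices from which a directed path of unmarked arrows, possibly of length zero, leads to $v$. All these vertices are phantom.

The projection of such a path cannot repeat a vertex. Otherwise it would enter a directed cycle of unmarked arrows and stay there, and $\pi(v)$ would be unmarked. So these paths have bounded length. By Lemma 3.5(2), $Z$ spans a finite subtree, and only finitely many edges leave it.

Consider an edge other than $\pi(v)$ with exactly one endpoint in $Z$. It is either a free edge or an arrow pointing into $Z$, and in both cases it is marked. Indeed, an unmarked free edge would put $\pi(v)$ in the image of $\sigma$, and an unmarked arrow would have its tail in $Z$.

Since $Z\cap X=\emptyset$, the cut $b_v$ is the union of the traces of the half-trees beyond these finitely many marked edges. By minimality of $F$, one of these edges is a translate of $\pi(v)$. That arrow, followed by the path in $Z$ to $v$, projects to the required cycle. This proves the claim.

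Distinct directed cycles in $S/G$ are vertex-disjoint, so by Lemma 3.5(3) there are at most $m$ of them. Hence $F$ has size at most $3m$.

Finally, suppose $T$ has finite edge stabilisers. Then phantom vertices have finite stabilisers. A directed cycle in $S/G$ would lift to a directed path from some $v$ to a translate $gv$. By (1), the stabilisers along this path would all be equal, giving $d(gv)<d(v)$, which is absurd. So there are no directed cycles, and $F$ has size at most $2m$. ∎

## 4. Arbitrary trees

We now prove the upper bounds in Theorem B.

First subdivide each inverted edge. This preserves the number of edge orbits and the finiteness of edge stabilisers. Restriction to the old vertices is a surjective equivariant homomorphism of cut algebras, and it preserves nestedness. After replacing the subalgebra by its preimage, we may therefore assume that there are no inversions.

Call two edges *equivalent* if their stabilisers are commensurable, that is, if each edge has finite orbit under the stabiliser of the other. The group permutes the equivalence classes.

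**Lemma 4.1.** *Suppose $\delta b$ is not contained in one class. Then the algebra generated by the translates of $b$ contains a cut $c$ with $\emptyset\ne\delta c\subsetneq\delta b$. Moreover, $b$ crosses one of its translates.*

*Proof.* Choose $e\in\delta b$ such that some edge of $\delta b$ has infinite $G_e$-orbit. Let $A$ be the set of edges with finite $G_e$-orbit. If $f\in A$, then the path between $e$ and $f$ lies in $A$. So $A$ is the edge set of a $G_e$-invariant subtree $T_A$.

Write $b=a+c$, where $\delta a=\delta b\cap A$, $\delta c=\delta b\setminus A$, and $c$ is disjoint from $T_A$. Then $\emptyset\ne\delta c\subsetneq\delta b$. The pointwise stabiliser $J$ of $\delta a$ has finite index in $G_e$, and it fixes $a$.

Each component of $T-V(T_A)$ is attached to $T_A$ by a unique edge, which is not in $A$. So $J$ permutes these components with all orbits infinite. The cut $c$ meets only finitely many of them. By Neumann's lemma, there are $g,h\in J$ such that $c,gc,hc$ are pairwise disjoint. Then
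$$(b+gb)\cap(b+hb)=(c\cup gc)\cap(c\cup hc)=c.$$

For the last assertion, one endpoint of $e$ lies in $b\cap gb$ and the other lies in $b^*\cap gb^*$. For any $x\in c$, the vertices $x$ and $gx$ lie in the two remaining corners, one in each. ∎

Let $R$ be an invariant subalgebra of $\mathscr B(T)$. By induction on order, it is spanned by $V(T)$ and its indecomposable members. By Lemma 4.1, each indecomposable member has its coboundary in one class. Consequently:

$$\text{for every }r\in R\text{ and every class }\kappa,\text{ the set }\delta r\cap\kappa\text{ is the coboundary of a member of }R.\tag{2}$$

Next let $b,c\in R$ be indecomposable, with coboundaries in distinct classes $\kappa,\kappa'$. The set $\delta(b\cap c)\cap\kappa$ consists of the edges of $\delta b$ with both endpoints in $c$. By (2), it is empty or equal to $\delta b$. So all endpoints of $\delta b$ lie on one side of $c$. By symmetry and Lemma 2.1(3), $b$ and $c$ are nested.

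For a class $\kappa$, let $T_\kappa$ be the tree obtained by contracting all edges outside $\kappa$. Identify $\mathscr B(T_\kappa)$ with the algebra of cuts of $T$ whose coboundary lies in $\kappa$.

The setwise stabiliser $G_\kappa$ acts on $T_\kappa$ without inversions, and this action satisfies $(*)$. Two edges of $\kappa$ in the same $G$-orbit are in the same $G_\kappa$-orbit. So if $m(\kappa)$ is the number of $G_\kappa$-orbits in $\kappa$, then $\sum m(\kappa)=m$, where the sum is over representatives of the orbits of classes.

For each representative $\kappa$, apply Proposition 3.1 to $R\cap\mathscr B(T_\kappa)$. We obtain a $G_\kappa$-invariant nested generating system $E_\kappa$ of size at most $3m(\kappa)$. Its members are also indecomposable in $R$.

The union of all $G$-translates of the systems $E_\kappa$ generates $R$. It is nested, both within each class and between classes, and its size is at most $3m$.

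If edge stabilisers are finite, Proposition 3.1 applies directly and gives $2m$. ∎

## 5. Proofs of Theorem A and the corollaries

### Proof of Theorem A

The implication (a)$\Rightarrow$(b) is trivial.

**(b)$\Rightarrow$(c), with the same $k$.** Suppose $b\in R\setminus\mathscr B_k(\Gamma)$. The members of $\mathscr B_k(\Gamma)$ contained in $b$ or in $b^*$ generate a proper ideal of $\mathscr B_k(\Gamma)$. Otherwise $V=c\cup c'$ with $c,c'\in\mathscr B_k(\Gamma)$, $c\subseteq b$ and $c'\subseteq b^*$, which forces $b=c$.

Take an ultrafilter of $\mathscr B_k(\Gamma)$ disjoint from this ideal. Each of its members meets both $b$ and $b^*$. So it extends to an ultrafilter of $\mathscr B(\Gamma)$ containing $b$, and to another containing $b^*$. By Lemma 2.2, these give two points separated by $b$ but by no cut of order at most $k$. This contradicts (b).

**(c)$\Rightarrow$(d), with the bounds.** Let $S$ be the structure tree of a system realising $m_k$. It has $m_k$ edge orbits. There is a surjective equivariant homomorphism $\rho:\mathscr B(S)\to\mathscr B_k(\Gamma)$, and it preserves nestedness.

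Apply Theorem B to $\rho^{-1}(R)$, take images, and discard $\emptyset$ and $V$. The result is a nested system of size at most $3m_k$ generating $R$. If $\Gamma$ has finite edge stabilisers, then so does $S$, and we get $2m_k$.

**(d)$\Rightarrow$(e).** This follows from Lemma 2.1(1).

**(e)$\Rightarrow$(a).** Let $k$ bound the orders of a finite set of module generators. Evaluation at a point is additive. So if a sum of translates of generators separates two points, then one of the summands does. ∎

### Proof of Corollary C

A quasi-isometry between connected graphs of bounded degree has fibres of bounded size. It pulls cuts back to cuts, multiplying orders by at most a constant, and it induces a compatible bijection of ends.

Let $f:\Gamma'\to\Gamma$ be the given quasi-isometry, and let an $\mathcal H$-elliptic cut $b$ separate two ends of $\Gamma$. Since $\delta b$ is finite, every finite-radius neighbourhood of a member of $\mathcal H$ has finite intersection with $b$ or with $b^*$. Hence $f^{-1}(b)$ is $\mathcal H'$-elliptic.

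The corresponding ends of $\Gamma'$ are therefore separated by a cut of uniformly bounded order. Pulling this cut back by a quasi-inverse of $f$ gives a cut of uniformly bounded order separating the original ends. Pairs of points which include a vertex are separated by singletons. So condition (b) of Theorem A holds, and hence so does (a).

For the last assertions, take $f$ to be the identity. ∎

### Proof of Corollary D

As in [M], we compare splittings by pulling their cuts back to $G$. For a splitting $T$ and a vertex $x$, put
$$\Phi_x(b)=\{g\in G:gx\in b\}\qquad(b\in\mathscr B(T)).$$
For any vertex $y$, each edge of $T$ lies on $g[x,y]$ for only finitely many $g$. So $\Phi_x(b)+\Phi_y(b)$ is finite. Taking $y=sx$ for the generators $s$ shows that $\Phi_x(b)$ is a cut of $\Gamma$.

Let $R(T)$ be the algebra of sets which differ by a finite set from some $\Phi_x(b)$. It is independent of $x$, and it is a finitely generated $G$-module. We need three facts.

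**(i)** *A subgroup $H$ fixes a vertex of $T$ if and only if every member of $R(T)$ is elliptic for the left cosets of $H$.*

If $H$ fixes $x$, then each $\Phi_x(b)$ is a union of cosets. For the converse we may assume that $H$ is infinite. Put $\chi(b)=1$ if $\Phi_x(b)$ contains all but finitely many elements of $H$, and $\chi(b)=0$ otherwise. This is an $H$-invariant homomorphism, so by Lemma 2.2, $H$ fixes a vertex or an end.

No element of $H$ is hyperbolic, since an edge of its axis would give a non-elliptic cut. So if $H$ fixes an end, it is an ascending union of subgroups of edge stabilisers. These have bounded order, which is impossible as $H$ is infinite.

**(ii)** *$T$ dominates $T'$ if and only if $R(T')\subseteq R(T)$.*

The inclusion implies domination by (i). Conversely, domination gives an equivariant map $f:V(T)\to V(T')$. It pulls cuts back to cuts, because $T$ has finitely many edge orbits and $T'$ has finite edge stabilisers. Finally, $\Phi_{f(x)}(b)=\Phi_x(f^{-1}b)$.

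**(iii)** *Every invariant subalgebra which contains the finite sets and lies in some $\mathscr B_k(\Gamma)$ has the form $R(T)$.*

By Theorem A, it is generated by a nested system of finite size. Since $\Gamma$ has finite edge stabilisers, this system has a structure tree with finite edge stabilisers. Let $T$ be its barycentric subdivision, and take $x=\iota(1)$.

Now let $\mathcal H$ be the system of cosets. If $\Gamma$ is accessible relative to $\mathcal H$, then Theorem A and (iii) give $\mathscr B_{\mathcal H}(\Gamma)=R(T)$ for some $T$. By (i) and (ii), $T$ is relative to $\mathcal P$ and dominates every splitting relative to $\mathcal P$.

Conversely, suppose $T$ is such a splitting, and let $b\in\mathscr B_{\mathcal H}(\Gamma)$. By (iii), the translates of $b$ and the finite sets generate some $R(T')$. By (i), $T'$ is relative to $\mathcal P$, so $b\in R(T)$ by (ii). Hence $\mathscr B_{\mathcal H}(\Gamma)=R(T)$ is finitely generated, and Theorem A applies. ∎

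## 6. Sharpness

It remains to show that the bounds in Theorem B are attained. We begin with $m=1$.

**Example 6.1 (two orbits are needed).** Let the infinite dihedral group act on a line without inversions, with one orbit of edges. Let $R$ be the algebra of finite and cofinite sets. The module $\delta R$ of coboundaries is isomorphic to the permutation module on the vertices, which form two orbits. It maps onto the trivial module $\mathbb F_2^2$, so it needs two generators.

**Example 6.2 (three orbits are needed).** The use of an ascending HNN extension here was suggested by an example of Dicks and Dunwoody [DD2]. Put
$$\varphi(x,y)=(2y,2x),\qquad K=\mathbb Z^2,\qquad L=\mathbb Z\oplus4\mathbb Z,\qquad C=4\mathbb Z^2.$$
Then $C\le L\le K$ and $\varphi^2L\le L$, but $\varphi L\not\le L$.

Let $B=\mathbb Z[1/2]^2\rtimes\langle t\rangle$, where $t$ acts by $\varphi$. This is the ascending HNN extension of $K$ along $\varphi$, and also that of $C$. Put
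$$Y=C\times\mathbb Z/2,\qquad G=B*_CY,\qquad W=L*_CY\le G.$$

The group $G$ is an HNN extension of $Y$ over $C$. Its Bass–Serre tree $T$ is $10$-regular, has vertex set $X=G/Y$, and has one orbit of edges.

Since $G=B*_LW$, it also acts on the Bass–Serre tree $S$ of the following graph of groups:

- the vertex groups are $K$, $W$ and $Y$;
- there is an ascending loop at $K$;
- an edge with group $L$ joins $K$ to $W$;
- an edge with group $Y$ joins $W$ to $Y$.

The set of leaves of $S$ is $X$. All edge stabilisers of $S$ and $T$ are commensurable. So each edge of $S$ lies on only finitely many geodesics joining $T$-adjacent points of $X$. The traces on $X$ of the cuts of $S$ therefore form an invariant subalgebra $R\subseteq\mathscr B(T)$, which contains all singletons.

Suppose $R$ is generated by a nested system of size at most $2$. Let $S'\supseteq X$ be its structure tree. As in Lemma 3.5(1), there are no inversions. The edge stabilisers of $S'$ are commensurable with $C$.

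*Step 1: the same subgroups fix vertices in $S$ and in $S'$.* For each orbit of edges of $S'$, express a representative cut as a sum of traces of half-trees of $S$, and take all translates of these expressions. By commensurability, a given edge of $S$ occurs in the expressions of boundedly many edges of $S'$. If a sum separates two points, then so does a summand. So $d_{S'}$ is at most a constant multiple of $d_S$ on $X$. The symmetric argument gives the reverse bound. Thus the same subgroups have bounded orbits.

*Step 2: $V(S')=G/Y\sqcup G/W$.* By Step 1, $S'/G$ has first Betti number $1$, so it has at most two vertices. The group $W$ is nonabelian, so it fixes no edge of $S$. It is therefore maximal among subgroups fixing a vertex, and so it is a vertex stabiliser of $S'$. It is not conjugate to the abelian group $Y$. This proves Step 2.

Let $\theta:G\to\mathbb Z$ send $t$ to $1$ and $Y$ to $0$. Give the vertices $gY$ and $gW$ the *height* $\theta(g)$. The absolute difference of heights along an edge is constant on each orbit of edges.

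*Step 3: some edge of $S'$ has height difference $0$.* The edges of $S$ at the vertex $W$ are indexed by $W/L\sqcup W/Y$. This is the vertex set of the Bass–Serre tree of $L*_CY$, in which $Y$ fixes only one vertex. Hence the only vertices of $S$ fixed by $Y$ are $W$ and the leaf $Y$. By Step 2 the same is true in $S'$. Fixed sets are subtrees, so these two vertices are adjacent in $S'$.

*Step 4: some edge of $S'$ has height difference $d\ge2$.* Killing $\mathbb Z/2$ defines a retraction $G\to B$ which maps $Y$ and $W$ into $L$. So if $L$ fixes $gY$ or $gW$, then $\varphi^{-\theta(g)}L\le L$. Thus $L$ fixes no vertex of height $-1$. But it fixes $W$ and $t^{-2}W$, of heights $0$ and $-2$, and it fixes the path between them. This path contains the required edge.

With only two orbits of edges, all height differences would be multiples of $d$. This is impossible, since $S'$ is connected and every integer is a height. So $R$ needs three orbits.

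**General $m$.** Take $m$ copies $(G_i,T_i,R_i)$ of either example. Wedge their one-edge graphs of groups at a vertex, and put the free product of the identified vertex groups there. The free product $\widehat G=G_1*\dots*G_m$ acts on the resulting Bass–Serre tree $\widehat T$ with $m$ edge orbits. The translates of the subtrees $T_i$ partition its edges, and the stabiliser of $T_i$ is $G_i$.

Extend each cut of $T_i$ to a cut of $\widehat T$ with the same coboundary. By Lemma 2.1(3), cuts coming from different subtrees in the partition are nested. So the translates of the $R_i$ span an invariant subalgebra $\widehat R$, and $\delta\widehat R$ is the direct sum of the translates of the $\delta R_i$.

For Example 6.1, edge stabilisers are finite and $\delta\widehat R$ is a permutation module with $2m$ orbits. It needs $2m$ generators.

For Example 6.2, the equivalence classes of Section 4 are exactly the edge sets of the translates of the $T_i$. Let $E$ be any nested system generating $\widehat R$. By the last assertion of Lemma 4.1, each member of $E$ has its coboundary in one class. By Lemma 2.1(1), the members with coboundary in $T_i$ generate $R_i$, so they form a system of size at least $3$ for $G_i$. Distinct orbits obtained in this way lie in distinct $\widehat G$-orbits. Hence $E$ has size at least $3m$. This completes the proof of Theorem B. ∎
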